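# The local circular law from conditional second moments of the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local circular law on the optimal scale, at every point of the plane including the spectral edge. We reveal the rows of the matrix in a greedy order, chosen so that the conditional second moment of the determinant hardly changes. The proof uses no self-consistent equation, no comparison with a Gaussian ensemble and no Littlewood–Offord theory. Its only probabilistic tools are the inequalities of Markov and Burkholder. It needs no condition on third moments, and it also applies after adding a deterministic matrix.

## 1. Introduction

Let $X=N^{-1/2}\Xi$, where $\Xi=(\xi_{ij})$ is an $N\times N$ matrix with independent real or complex entries such that

$$
\mathbb E\,\xi_{ij}=0,\qquad \mathbb E|\xi_{ij}|^2=1,\qquad \mathbb E|\xi_{ij}|^p\le\mu_p\quad\text{for all }p\ge2. \tag{1}
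$$

The constants $\mu_p$ do not depend on $N$. The entries may be discrete and need not be identically distributed.

An event holds *with overwhelming probability* (w.o.p.) if, for every $K$, it has probability at least $1-N^{-K}$ for $N\ge N_0$. Here $N_0$ may depend only on $K$, on $(\mu_p)$ and on the exponent $\varepsilon$ below. An intersection of polynomially many such events again holds w.o.p.

We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\mathbb D=D(0,1)$. The area average of a function $h$ over a disc $D$ is $\langle h\rangle_D$.

**Theorem 1 (local circular law).** *Assume (1), fix $\varepsilon>0$, and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X$. W.o.p., simultaneously for all discs $D\subset\mathbb C$ of radius $r\in[N^{-1},N]$ and all $F\in C_c^2(D)$,*

$$
\Big|\sum_jF(\lambda_j)-\frac N\pi\int_{\mathbb D}F\,d^2z\Big|\le N^\varepsilon r^2\|\Delta F\|_\infty .
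$$

To recover the usual form, let $f$ be a fixed smooth function supported in $D(0,R)$. Let $a\in(0,1/2]$, and let $z_0\in\mathbb C$ be arbitrary, possibly depending on $N$. Apply Theorem 1 to $f_{z_0}(z)=N^{2a}f(N^a(z-z_0))$ with $r=RN^{-a}$. This gives, w.o.p.,

$$
\Big|\frac1N\sum_jf_{z_0}(\lambda_j)-\frac1\pi\int_{\mathbb D}f_{z_0}\,d^2z\Big|\le R^2\|\Delta f\|_\infty\,N^{-1+2a+\varepsilon}. \tag{2}
$$

This is the main theorem of Bourgade, Yau and Yin [3, Theorem 1.2]. They assume subexponential tails, which imply (1), and vanishing third moments, which we do not need. So (2) also contains [3, Theorem 1.3].

### Previous results

Bourgade, Yau and Yin proved (2) away from the unit circle in [2], and at the edge with vanishing third moments in [3]. Tao and Vu [14] proved a similar result when three moments match those of a Gaussian. Yin [15] removed the third moment condition by refining the comparison argument of [3].

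Alt, Erdős and Krüger [1] derived the edge law from an optimal local law for the singular values of $X-z$. They allow a variance profile, under a regularity assumption on the entry distributions. Singular value local laws near the edge have since been proved by flow methods, also for deformed matrices [5]. Away from the edge, Götze, Naumov and Tikhomirov [7] weakened the moment assumptions and replaced $N^\varepsilon$ by a power of $\log N$.

All these proofs of the local circular law use Girko's Hermitization. They control the singular values of $X-z$ through a self-consistent equation for a resolvent, and this equation becomes unstable at $|z|=1$.

- In [3, 15] the instability is bypassed by an entry-by-entry comparison with the Ginibre ensemble, whose edge must be analysed separately.
- In [1] it is handled by a stability analysis with two unstable directions and a refined fluctuation averaging argument.

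For discrete entries these proofs also need a least singular value theorem, such as those of Rudelson–Vershynin [10] or Tao–Vu [13].

Han and Song [8] recently took a different route to the *global* circular law, for very general variance profiles. They show that $\log|\det(X-z)|^2=\log\mathbb E|\det(X-z)|^2+o(N)$, using a fourth moment bound, the Paley–Zygmund inequality and concentration. Their hypotheses exclude atoms. The second moment had been studied as a proxy for the logarithmic potential before, for example by Fyodorov and Khoruzhenko [6].

### What is new

The estimate (2) is known, and our contribution is its proof. We show directly that the same comparison holds with error $N^\varepsilon$ instead of $o(N)$.

**Theorem 2.** *Assume (1) and fix $\varepsilon>0$. Let $A$ be a deterministic matrix with $\|A\|\le N$, and put*

$$
h_A(z)=\log\frac{|\det(X+A-z)|^2}{\mathbb E|\det(X+A-z)|^2}.
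$$

*W.o.p., $\langle|h_A|\rangle_D\le N^\varepsilon$ for all discs $D\subset D(0,4N)$ of radius at least $N^{-1}$.*

The proof does not distinguish between bulk and edge. It has three steps.

1. **A greedy martingale (Section 3).** When $n$ rows are still hidden, one of them can be revealed with a relative change of only $O(n^{-1/2})$ in the conditional second moment of the determinant. Since $\sum_n 1/n=O(\log N)$, this handles all but the last few rows.
2. **One good shift (Section 4).** The last rows require a very crude bound on the least singular value. We prove such a bound at *some* point of each tiny circle, using the linear independence of eigenvectors with distinct eigenvalues.
3. **Subharmonicity (Section 5).** Markov's inequality bounds $h_A$ from above. A lower bound at one point then controls $\langle|h_A|\rangle_D$.

To my knowledge, steps 1 and 2 are new. Revealing rows in a fixed order to study $\log|\det X|$ goes back to Girko; see [9, 12]. Concentration of the distance from a random row to a subspace, used in step 2, is familiar from [12]. Step 3 is a standard device for random analytic functions; see [11]. Lemma 3 below is also standard. We use no theorem from these papers.

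Theorem 1 needs only $A=0$. Allowing general $A$ costs nothing and gives a local law for $X+A$ with no regularity assumption on $A$ (Theorem 7). The method does not give the resolvent estimates that the earlier proofs provide along the way.

**Conventions.** We may assume that $\varepsilon<1$ and that $N$ is large. Set

$$
k=\lceil N^{\varepsilon/3}\rceil,\qquad\text{so that}\qquad 2\le k\le\sqrt N .
$$

We write $[N]=\{1,\dots,N\}$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_p$ the $L^p(\mathbb P)$ norm. The least singular value of a matrix $V$ is $s(V)=\min_{\|u\|=1}\|Vu\|$. Constants $C_p$ depend only on $p$ and the moment bounds in (1).

By Markov's inequality, w.o.p. all $|\xi_{ij}|\le\sqrt N$. Hence

$$
\|\Xi\|\le N^{3/2}\qquad\text{w.o.p.} \tag{3}
$$

## 2. Two lemmas

Burkholder's inequality [4] states that $\|\sum_i d_i\|_p\le C_p\|(\sum_i|d_i|^2)^{1/2}\|_p$ for martingale differences $d_i$ and $p\ge2$. By the triangle inequality in $L^{p/2}$, it implies

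$$
\Big\|\sum_i d_i\Big\|_p^2\le C_p\sum_i\|d_i\|_p^2. \tag{4}
$$

**Lemma 3.** *Let $x$ be a row of $\Xi$, let $b$ be a deterministic row vector, and let $H$ be a deterministic positive semidefinite matrix. Then $Q=(x+b)H(x+b)^*$ satisfies*

$$
\mathbb EQ=\operatorname{tr}H+bHb^*,\qquad \|Q-\mathbb EQ\|_p^2\le C_p\|H\|\,\mathbb EQ\quad(p\ge2).
$$

*Proof.* Write $x=(\xi_1,\dots,\xi_N)$. Then $Q-\operatorname{tr}H-bHb^*$ is the sum of the martingale differences

$$
d_i=H_{ii}(|\xi_i|^2-1)+2\operatorname{Re}\Big[\xi_i\Big((Hb^*)_i+\sum_{l<i}H_{il}\bar\xi_l\Big)\Big].
$$

Independence and (4), applied to the inner sum, give

$$
\|d_i\|_p^2\le C_p\Big(|(Hb^*)_i|^2+\sum_{l\le i}|H_{il}|^2\Big).
$$

A second use of (4) gives $\|Q-\mathbb EQ\|_p^2\le C_p(bH^2b^*+\operatorname{tr}H^2)$. Finally, $H^2\le\|H\|H$. ∎

In the rest of this section and in Sections 3 and 4, $Y=\Xi+B$, where $B$ is deterministic and $\|B\|\le N^2$. The rows of $Y$ are $y_i=x_i+b_i$. Let $c_j$ be the $j$-th column of the adjugate of $Y$. It does not depend on row $j$, and

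$$
Yc_j=(\det Y)\,e_j,\qquad\text{in particular}\qquad \det Y=y_jc_j. \tag{5}
$$

For $S\subset[N]$, let $\mathbb E_S$ denote expectation over the rows in $S$, with the other rows held fixed. Put

$$
M_S=\mathbb E_S|\det Y|^2,\qquad H_{S,j}=\mathbb E_S\,c_jc_j^*\quad(j\in S).
$$

For $T\subset S$, let $g_T$ be the Gram determinant of the $N-|T|$ vectors $y_i$ ($i\notin S$) and $b_i$ ($i\in S\setminus T$). The empty family has Gram determinant $1$.

Part (b) of the next lemma is the key inequality of the paper.

**Lemma 4.** *For every $S$ and all values of the rows outside $S$:*

**(a)** $\displaystyle M_S=\sum_{T\subset S}|T|!\,g_T$;

**(b)** $\displaystyle\sum_{j\in S}\|H_{S,j}\|\le M_S$;

**(c)** $\displaystyle|\det Y|^2\ge\Big(\frac{s(Y)^2}{N+\|B\|^2}\Big)^{|S|}M_S$, *whatever the values of the rows in $S$.*

*Proof.* (a) Expand $\det Y$ as a polynomial in the variables $\xi_{il}$ with $i\in S$. Its monomials are $\prod_{i\in T}\xi_{i\pi(i)}$, where $T\subset S$ and $\pi:T\to[N]$ is injective. By independence and (1), these monomials are orthonormal.

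Up to sign, the coefficient of such a monomial is the minor formed by the vectors defining $g_T$ and the columns outside $\pi(T)$. Each set of $|T|$ columns is the image of $|T|!$ injections. The Cauchy–Binet formula now gives (a).

For (b) and (c), recall that adjoining a vector to a family multiplies the Gram determinant by the squared distance from that vector to the span of the family.

(b) Let $v$ be a unit row vector. Then $vH_{S,j}v^*=\mathbb E_{S\setminus\{j\}}|vc_j|^2$, and $vc_j$ is the determinant of $Y$ with row $j$ replaced by $v$. Apply (a) to this matrix and the set $S\setminus\{j\}$. Deleting the unit vector $v$ from a family does not decrease its Gram determinant, so

$$
vH_{S,j}v^*\le\sum_{T\subset S\setminus\{j\}}|T|!\,g_{T\cup\{j\}}=\sum_{T:\ j\in T\subset S}(|T|-1)!\,g_T .
$$

Take the supremum over $v$ and sum over $j\in S$. Each nonempty $T$ is counted $|T|$ times, so the total is at most $M_S$ by (a).

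(c) We have $g_T\le\|B\|^{2(|S|-|T|)}g_S$ and $|T|!\le N^{|T|}$. Hence $M_S\le(N+\|B\|^2)^{|S|}g_S$ by (a). Every row of $Y$ is at distance at least $s(Y)$ from the span of the other rows. Adjoining the rows $y_i$, $i\in S$, one at a time therefore gives $|\det Y|^2\ge s(Y)^{2|S|}g_S$. ∎

## 3. The greedy martingale

**Lemma 5.** *W.o.p., $\;|\det Y|^2\ge\big(s(Y)/N^3\big)^{2k}\,\mathbb E|\det Y|^2$.*

*Proof.* We reveal the rows one at a time, starting with $S_N=[N]$. Suppose that the set $S_n$ of hidden rows has $n$ elements, and write $M_n=M_{S_n}$. By Lemma 4(b), some $j\in S_n$ satisfies

$$
\|H_{S_n,j}\|\le M_n/n .
$$

Take the smallest such $j$, reveal row $j$, and put $S_{n-1}=S_n\setminus\{j\}$. Each choice depends only on rows already revealed. So, conditionally on the history, the hidden rows are still independent and have their original laws.

Since $c_j$ does not depend on row $j$, (5) gives

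$$
M_{n-1}=y_jH_{S_n,j}\,y_j^* .
$$

The conditional mean of this quadratic form is $M_n$. Write $M_{n-1}=(1+R_n)M_n$. If $M_n=0$, then $M_{n-1}=0$ almost surely, and we set $R_n=0$. Then $R_N,R_{N-1},\dots$ are martingale differences, and Lemma 3, applied conditionally, gives

$$
\|R_n\|_p^2\le C_p/n\qquad(p\ge2).
$$

By (4) and the triangle inequality,

$$
\Big\|\sum_{n>k}R_n\Big\|_p\le C_p\sqrt{\log N},\qquad \Big\|\sum_{n>k}R_n^2\Big\|_p\le C_p\log N .
$$

Recall that $k\ge N^{\varepsilon/3}$. Markov's inequality with large $p$ shows that, w.o.p.,

$$
\max_{n>k}|R_n|\le\tfrac12\qquad\text{and}\qquad\sum_{n>k}(R_n-R_n^2)\ge-k .
$$

Since $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$, on this event

$$
M_k\ge e^{-k}M_N=e^{-k}\,\mathbb E|\det Y|^2 .
$$

Now apply Lemma 4(c) with $S=S_k$, and use $e(N+\|B\|^2)\le N^6$. ∎

## 4. One good shift

Let $\rho=N^{-1/2}$, and let $Z$ be a fixed set of $kN$ equally spaced points on the circle $|w|=\rho$. Distinct points $w,w'\in Z$ satisfy

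$$
N^{-2}\le\frac{4\rho}{kN}\le|w-w'|\le1. \tag{6}
$$

**Lemma 6.** *W.o.p., some $w\in Z$ satisfies $s(Y-w)\ge N^{-6k}$.*

The idea is as follows. If the lemma failed, some row would nearly satisfy $k$ linear equations whose coefficient vectors are approximate eigenvectors with distinct eigenvalues. Such vectors are linearly independent, and a random row is unlikely to satisfy $k$ independent equations.

*Proof.* Let $\chi(w)=\det(Y-w)$, and let $c_j(w)$ be the $j$-th column of $\operatorname{adj}(Y-w)$. This is a vector polynomial of degree less than $N$ that does not depend on row $j$. It is not identically zero, because its $j$-th entry is the characteristic polynomial of a principal submatrix. Let $a_j>0$ be the average of $\|c_j(w)\|^2$ over the circle $|w|=\rho$. We fix $j$ until the last step.

*Step 1: choosing $k$ points.* The function $\theta\mapsto\|c_j(\rho e^{i\theta})\|^2$ is a trigonometric polynomial of degree less than $N$. Its average over the vertices of any regular $N$-gon inscribed in the circle is therefore $a_j$. The set $Z$ is a disjoint union of $k$ such polygons. Hence

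$$
\sum_{w\in Z}\|c_j(w)\|^2=kNa_j. \tag{7}
$$

Moreover, without looking at row $j$, we can choose points $w_1,\dots,w_k\in Z$, one from each polygon, such that $\|c_j(w_l)\|^2\ge a_j$.

Let $V$ be the $N\times k$ matrix with unit columns $c_j(w_l)/\|c_j(w_l)\|$, and let $\Lambda=\operatorname{diag}(w_1,\dots,w_k)$. By (5), applied to each $Y-w_l$,

$$
YV-V\Lambda=e_j\eta, \tag{8}
$$

where $\eta$ is the row vector with entries $\eta_l=\chi(w_l)/\|c_j(w_l)\|$.

*Step 2: w.o.p., $\|\eta\|\ge s(V)$.* Condition on all rows except row $j$. This fixes $V$ and $\Lambda$. We may assume $s(V)>0$, so that $V$ has rank $k$ and every row vector of length $k$ has the form $bV$. Row $j$ of (8) then reads $\eta=(x_j+b)V$ for some $b$ that does not depend on $x_j$.

Let $\Pi$ be the orthogonal projection onto the range of $V$. Since $VV^*\ge s(V)^2\,\Pi$,

$$
\|\eta\|^2\ge s(V)^2Q,\qquad\text{where}\quad Q=(x_j+b)\Pi(x_j+b)^* .
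$$

By Lemma 3, $\mathbb EQ\ge k$ and $\|Q/\mathbb EQ-1\|_p^2\le C_p/k$, uniformly in the conditioning. Thus $Q\ge k/2\ge1$ w.o.p.

*Step 3: w.o.p., $\|\eta\|\ge N^{-5k}$.* We work on the events of Step 2 and (3). By (8),

$$
V(\Lambda-w_l)=(Y-w_l)V-e_j\eta .
$$

Together with (6), this shows that every $u\in\mathbb C^k$ with $\|u\|\le1$ satisfies

$$
\|V(\Lambda-w_l)u\|\le2N^2\|Vu\|+\|\eta\|,\qquad\|(\Lambda-w_l)u\|\le1. \tag{9}
$$

By Step 2, there is a unit vector $u$ with $\|Vu\|\le\|\eta\|$. Choose $i$ with $|u_i|\ge k^{-1/2}$. Apply to $u$, one after another, the $k-1$ factors $\Lambda-w_l$ with $l\ne i$. The result is

$$
u'=u_i\prod_{l\ne i}(w_i-w_l)\,e_i .
$$

Induction using (9) gives $\|Vu'\|\le N^{3(k-1)}\|\eta\|$. On the other hand, $V$ has unit columns, so (6) gives $\|Vu'\|\ge k^{-1/2}N^{-2(k-1)}$. Hence $\|\eta\|\ge N^{-5k}$.

*Step 4: summing over $j$.* By Step 3 and the choice of the $w_l$, w.o.p.

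$$
\sum_{w\in Z}|\chi(w)|^2\ge N^{-10k}a_j\qquad\text{for every }j .
$$

Sum over $j$ and use (7). In the Hilbert–Schmidt norm, we obtain

$$
0<\sum_{w\in Z}\|\operatorname{adj}(Y-w)\|_{\rm HS}^2\le kN^{10k+2}\sum_{w\in Z}|\chi(w)|^2 .
$$

So some $w\in Z$ has $\chi(w)\ne0$ and

$$
s(Y-w)^{-2}\le\frac{\|\operatorname{adj}(Y-w)\|_{\rm HS}^2}{|\chi(w)|^2}\le kN^{10k+2}\le N^{12k}.\qquad∎
$$

## 5. Proof of Theorem 2

Fix $\zeta$ with $|\zeta|\le5N$. Take $B=\sqrt N(A-\zeta)$ and $Y=\Xi+B$. The matrices $B$ and $B-w$, for $|w|\le3\rho$, have norm at most $N^2$. Put

$$
\chi(w)=\det(Y-w),\qquad m(w)=\mathbb E|\chi(w)|^2,\qquad h(w)=\log\frac{|\chi(w)|^2}{m(w)}=h_A\big(\zeta+N^{-1/2}w\big).
$$

By Lemma 4(a), $m\ge N!>0$. We estimate $\langle|h|\rangle_{D(0,\rho)}$, which equals $\langle|h_A|\rangle_{D(\zeta,1/N)}$.

*Upper bound.* We have $\mathbb E\,e^{h(w)}=1$ for each $w$. By Fubini's theorem and Markov's inequality, $\langle e^h\rangle_{D(0,3\rho)}\le e^k$ with probability at least $1-e^{-k}$. The positive part of $h$ satisfies $h_+\le k+e^{h-k}$. So w.o.p.

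$$
\langle h_+\rangle_{D(0,3\rho)}\le k+1. \tag{10}
$$

*Lower bound at one point.* Apply Lemma 5 to each of the $kN$ matrices $Y-w$, $w\in Z$, and apply Lemma 6 to $Y$. W.o.p. there is a point $w_*\in Z$ with

$$
h(w_*)\ge-2k(6k+3)\log N\ge-18k^2\log N .
$$

*Lower bound on average.* We have $\chi'(w)=-\sum_j(c_j(w))_j$. The Cauchy–Schwarz inequality and Lemma 4(b), for the matrix $Y-w$ and $S=[N]$, give

$$
\mathbb E|\chi'(w)|^2\le N\sum_j\mathbb E|(c_j(w))_j|^2\le N\sum_j\|H_{[N],j}\|\le N\,m(w).
$$

Hence $|\nabla m|\le2\,\mathbb E|\chi\chi'|\le2\sqrt N\,m$. That is, $\log m$ is Lipschitz on $D(0,3\rho)$ with constant $2/\rho$. Since $\log|\chi|^2$ is subharmonic, its average over $D(w_*,2\rho)$ is at least its value at $w_*$. Therefore

$$
\langle h\rangle_{D(w_*,2\rho)}\ge h(w_*)-4\ge-18k^2\log N-4. \tag{11}
$$

*Conclusion.* We have $|h|=2h_+-h$ and $D(0,\rho)\subset D(w_*,2\rho)\subset D(0,3\rho)$. By (10) and (11), w.o.p.

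$$
\langle|h_A|\rangle_{D(\zeta,1/N)}\le18\,\langle h_+\rangle_{D(0,3\rho)}-4\,\langle h\rangle_{D(w_*,2\rho)}=O(k^2\log N).
$$

By a union bound, this holds w.o.p. for all $O(N^4)$ points $\zeta\in N^{-1}(\mathbb Z+i\mathbb Z)$ with $|\zeta|\le5N$. A disc $D\subset D(0,4N)$ of radius $r\ge1/N$ is covered by $O(N^2r^2)$ of the discs $D(\zeta,1/N)$. Thus $\langle|h_A|\rangle_D=O(k^2\log N)$, which is at most $N^\varepsilon$ for large $N$. ∎

## 6. Proof of Theorem 1

It remains to evaluate the second moment. Define

$$
\varphi_z(t)=\frac1N\log\det\big((A-z)(A-z)^*+t\big)-t,\qquad U_A(z)=\max_{t\ge0}\varphi_z(t).
$$

**Theorem 7.** *Under the hypotheses of Theorem 2, let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X+A$. W.o.p., simultaneously for all discs $D$ of radius $r\in[N^{-1},N]$ and all $F\in C^2_c(D)$,*

$$
\Big|\sum_jF(\lambda_j)-\frac N{4\pi}\int U_A\,\Delta F\,d^2z\Big|\le N^\varepsilon r^2\|\Delta F\|_\infty. \tag{12}
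$$

*Proof.* Suppose first that $D\not\subset D(0,4N)$. Then $|z|>2N$ on $D$, so on the event (3) no eigenvalue lies in $D$. For $z\in D$, all singular values of $A-z$ exceed $1$, so $\varphi_z$ is decreasing. Thus $U_A(z)=N^{-1}\log|\det(A-z)|^2$, which is harmonic on $D$. Both terms on the left of (12) vanish.

Now let $D\subset D(0,4N)$ and $z\in D$. Apply Lemma 4(a) with $S=[N]$ and $B=\sqrt N(A-z)$. The $g_T$ are then the principal minors of $BB^*$, so $\det(BB^*+\tau)=\sum_T\tau^{|T|}g_T$. Using $n!=\int_0^\infty\tau^ne^{-\tau}d\tau$ and substituting $\tau=Nt$, we get

$$
\mathbb E|\det(X+A-z)|^2=N^{-N}\int_0^\infty\det(BB^*+\tau)\,e^{-\tau}d\tau=N\int_0^\infty e^{N\varphi_z(t)}\,dt .
$$

Note that $-1\le\varphi_z'(t)\le t^{-1}-1$. For a lower bound, integrate to the right of the maximum point and use $\varphi_z'\ge-1$. For an upper bound, use $\varphi_z\le U_A(z)$ on $[0,2]$ and $\varphi_z'\le-\frac12$ on $[2,\infty)$. This gives

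$$
e^{NU_A(z)}\le\mathbb E|\det(X+A-z)|^2\le(2N+2)\,e^{NU_A(z)}. \tag{13}
$$

Since $\Delta\log|z-\lambda|^2=4\pi\delta_\lambda$, the left side of (12) equals

$$
\frac1{4\pi}\Big|\int_D\big(\log|\det(X+A-z)|^2-NU_A(z)\big)\,\Delta F(z)\,d^2z\Big| .
$$

By (13), this is at most

$$
\frac{r^2}4\,\|\Delta F\|_\infty\big(\langle|h_A|\rangle_D+\log(2N+2)\big),
$$

and Theorem 2 gives (12). ∎

*Proof of Theorem 1.* For $A=0$ we have $\varphi_z(t)=\log(|z|^2+t)-t$, which is largest at $t=\max(1-|z|^2,0)$. Therefore

$$
U_0(z)=\begin{cases}|z|^2-1,&|z|\le1,\\ \log|z|^2,&|z|\ge1.\end{cases}
$$

This function is $C^1$ across the unit circle, so $\Delta U_0=4\cdot\mathbf 1_{\mathbb D}$ as a distribution. Hence $\frac N{4\pi}\int U_0\,\Delta F\,d^2z=\frac N\pi\int_{\mathbb D}F\,d^2z$, and (12) is Theorem 1. ∎

**Remark.** By Zhong's formula for the Fuglede–Kadison determinant [16], $\frac1{4\pi}\Delta U_A$ is the Brown measure of $A+c$, where $c$ is a standard circular element that is $*$-free from $A$. So Theorem 7 is a local law for $X+A$ with respect to this measure. This identification is not used in any proof above.

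## References

1. J. Alt, L. Erdős, T. Krüger, *Spectral radius of random matrices with independent entries*, Probab. Math. Phys. 2 (2021); arXiv:1907.13631.
2. P. Bourgade, H.-T. Yau, J. Yin, *Local circular law for random matrices*, Probab. Theory Related Fields 159 (2014); arXiv:1206.1449.
3. P. Bourgade, H.-T. Yau, J. Yin, *The local circular law II: the edge case*, Probab. Theory Related Fields 159 (2014); arXiv:1206.3187.
4. D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).
5. A. Campbell, G. Cipolloni, L. Erdős, H. C. Ji, *On the spectral edge of non-Hermitian random matrices*, arXiv:2404.17512.
6. Y. V. Fyodorov, B. A. Khoruzhenko, *On absolute moments of characteristic polynomials of a certain class of complex random matrices*, Comm. Math. Phys. 273 (2007).
7. F. Götze, A. Naumov, A. Tikhomirov, *On local laws for non-Hermitian random matrices and their products*, arXiv:1708.06950.
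8. Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.
9. H. H. Nguyen, V. Vu, *Random matrices: law of the determinant*, Ann. Probab. 42 (2014).
10. M. Rudelson, R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).
11. M. Sodin, B. Tsirelson, *Random complex zeroes, III. Decay of the hole probability*, Israel J. Math. 147 (2005).
12. T. Tao, V. Vu, *On random ±1 matrices: singularity and determinant*, Random Structures Algorithms 28 (2006).
13. T. Tao, V. Vu, *Random matrices: the circular law*, Commun. Contemp. Math. 10 (2008).
14. T. Tao, V. Vu, *Random matrices: universality of local spectral statistics of non-Hermitian matrices*, Ann. Probab. 43 (2015).
15. J. Yin, *The local circular law III: general case*, Probab. Theory Related Fields 160 (2014); arXiv:1212.6599.
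16. P. Zhong, *Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra*, arXiv:2108.09844.
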